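\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{A dimension-free Hyers-Ulam theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a measurable $\eps$-convex function on a convex body
$K\subseteq\R^n$. The uniform distance from $f$ to the convex functions
can be of order $\eps\log n$. We prove that there is nevertheless a
convex function $g$ such that, for every $t>0$, the inequality
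$|f-g|\le t\eps$ holds outside a set of relative volume at most
$2e^{-t/64}$. Thus the Hyers-Ulam stability theorem holds in $L_p$,
$p<\infty$, with a constant independent of $K$ and of $n$. The same is
true for Gaussian measures, and the $L_p$ estimate extends to Gaussian
measures on all separable Banach spaces. Applications are given to
approximately convex sets, to Carath\'eodory's theorem, and to
approximately log-concave densities.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec: intro}
Let $U$ be a convex subset of a real vector space and let $\eps>0$.
\begin{definition}
A function $f:U\to\R$ is \textit{$\eps$-convex} if
$$f((1-s)x+sy)\le(1-s)f(x)+sf(y)+\eps\qquad(x,y\in U,\ 0\le s\le1).$$
\end{definition}
Hyers and Ulam \cite{HU} proved that in $\R^n$ every such function is
within uniform distance $C_n\eps$ of a convex function. The purpose of
this paper is to remove the dependence on $n$, at the price of an
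exponentially small exceptional set.

For the uniform norm the dependence is well understood. Cholewa
\cite{Ch} showed that $C_n=O(\log n)$, and Laczkovich \cite{La} showed
that this order is attained on every convex set with nonempty interior.
Dilworth, Howard and Roberts \cite{DHR1} observed that the entropy
function on the simplex is $1$-convex, and they found the exact value of
$C_n$ in \cite{DHR2}. In infinite dimensions the theorem is false
\cite{CP}; indeed, it fails for Lipschitz functions on every
infinite-dimensional normed space \cite[Section~3]{DHR1}. The
dimension-free results known to us restrict both the function and the
domain. They concern Lipschitz functions on bounded subsets of B-convex
spaces \cite{CP}, and approximately affine functions on the balls of
$K$-spaces \cite{BK,CCP}.

Our main result, Theorem~\ref{thm: main} of Section~\ref{sec: functions},
needs no such restrictions. Let $\mu$ be normalized Lebesgue measure on
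\textit{any} convex body in $\R^n$, or a Gaussian measure, and let $f$ be
\textit{any} measurable $\eps$-convex function. Then there is a convex
function $g$ such that
$$\mu\{|f-g|>t\eps\}\le2e^{-t/64}\qquad(t>0).$$
In particular, $\|f-g\|_{L_p(\mu)}\le128p\eps$. We know of no earlier
bound independent of $n$, even for $p=1$. The classical choice of $g$, the
greatest convex minorant of $f$, cannot be used, since its mean error may
be of order $\eps\log n$ (Remark~\ref{rem: entropy}).

The difficulty is that $\eps$-convexity controls averages of two points,
whereas duality with the convex functions leads to averages of
arbitrarily many. In Section~\ref{sec: midpoints} we bridge this gap with
a result about measures. If $\nu$ is dominated by $\mu$ in the convex
order, then $\nu$ is the law of the \textit{midpoint} of two random
vectors, each of which has at most \textit{half} the relative entropy of
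$\nu$ with respect to $\mu$. The classical tools needed for this are
collected in Section~\ref{sec: entropy}.

Section~\ref{sec: sets} treats approximately convex sets. In every
$n$-dimensional normed space such a set may be at Hausdorff distance about
$\log_2n$ from its convex hull \cite{DHR1}. We show that, apart from a set
of small measure, it is always within a bounded distance of some convex
set. We also prove a dimension-free form of Carath\'eodory's theorem.

The last two sections contain further applications. In
Section~\ref{sec: logconcave} we show that, for small $\eps$, a
probability density whose negative logarithm is $\eps$-convex is within
relative entropy $O(\eps^2)$ of a log-concave density. In
Section~\ref{sec: infinite} we obtain the Hyers-Ulam theorem in
$L_p(\gamma)$ for a Gaussian measure $\gamma$ on any separable Banach
space.

The earlier work closest in method is the solution of Talagrand's
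convexity problem by Hua, Song and Tudose \cite{HST}. They maximize an
entropy over martingale couplings in order to write a vector which is
dominated by a Gaussian in the convex order as a sum of three Gaussian
vectors. We also maximize an entropy, but we need an average rather than a
sum, and we do not use their results. The description of a best convex
approximation by means of the convex order (Lemma~\ref{lem: best}) is
modelled on the log-concave projection of D\"umbgen, Samworth and
Schuhmacher \cite{DSS}. Our use of the faces of a convex function is akin
to the decompositions in \cite{Ci} and \cite{GKL}.

We close with some conventions. A \textit{convex body} is a compact convex
set with nonempty interior, $\Co(A)$ is the convex hull of $A$, and $\log$
is the natural logarithm. We write $X\sim\nu$ if the random vector $X$ has
law $\nu$, and notation defined for measures is also applied to random
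vectors through their laws. If $\mu(S)>0$, then $\mu_S$ is the restriction
of $\mu$ to $S$, normalized to be a probability measure.

\section{Entropy and the convex order}\label{sec: entropy}
We shall use the classical stability theorem only qualitatively.
\begin{theoremA}\cite{HU,Ch}
If $U\subseteq\R^n$ is convex and $f:U\to\R$ is $\eps$-convex, then there
is a convex function $g$ on $U$ with
$g\le f\le g+\lceil\log_2(n+1)\rceil\eps$.
\end{theoremA}
Our results apply to the following class of measures.
\begin{definition}\label{def: admissible}
Let $U\subseteq\R^n$ be open and convex. A probability measure
$d\mu=e^{-V}dx$ on $U$ is \textit{admissible} if $V:U\to\R$ is convex and,
for each $y\in U$, the function
$$x\longmapsto V(x)-V\left(\frac{x+y}2\right)$$
is convex on $U$.
\end{definition}
Every convex polynomial $V$ of degree at most two has this property. So
uniform, exponential and nondegenerate Gaussian measures are admissible.
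Admissibility is preserved by normalized restriction to an open convex
subset.

In this section and the next, $K$ is a convex body contained in $U$, and
$d\mu=e^{-V}dx$ is the normalized restriction to $K$ of an admissible
measure. Thus $V$ is continuous on $K$.

The \textit{entropy} of a bounded random vector $X$ is
$h(X)=-\int p\log p$ if $X$ has a density $p$, and is $-\infty$ otherwise.
The conditional entropy $h(X\mid W)$ is the average of the entropies of
the conditional laws of $X$ given $W$. Both are at most the logarithm of
the volume of any ball containing the range of $X$. Recall that
\begin{gather}
h(X,Y\mid W)=h(X\mid W)+h(Y\mid X,W),\label{eq: chain}\\
h(X\mid W,W')\le h(X\mid W),\label{eq: conditioning}
\end{gather}
with equality in \eqref{eq: conditioning} if $X$ and $W'$ are
conditionally independent given $W$.

The \textit{relative entropy} of two probability measures on $K$ is
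$D(\nu\,\|\,\rho)=\int\log(d\nu/d\rho)\,d\nu$ if $\nu\ll\rho$, and is
$+\infty$ otherwise. It is non-negative, convex and weakly lower
semicontinuous in $\nu$, and
\begin{equation}\label{eq: gibbs}
\int u\,d\nu\le D(\nu\,\|\,\rho)+\log\int e^u\,d\rho
\qquad(u\in L_1(\nu)).
\end{equation}
We abbreviate
$$D(\nu)=D(\nu\,\|\,\mu)=\int V\,d\nu-h(\nu).$$
If $\nu$ is concentrated on $S$ and $\mu(S)>0$, then
\begin{equation}\label{eq: restriction}
D(\nu)=D(\nu\,\|\,\mu_S)-\log\mu(S).
\end{equation}

The \textit{convex order} on probability measures on $K$ is defined by
$\nu\preceq\rho$ if $\int u\,d\nu\le\int u\,d\rho$ for every continuous
convex $u$ on $K$. This relation passes to weak limits. If
$Y,Y'\preceq\rho$, then every convex combination of $Y$ and $Y'$, and
every mixture of their laws, is also $\preceq\rho$. We call $(X,Y)$ a
\textit{martingale pair} if $\E(Y\mid X)=X$.
\begin{theoremB}\cite{St}
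We have $\nu\preceq\rho$ if and only if there is a martingale pair $(X,Y)$
with $X\sim\nu$ and $Y\sim\rho$.
\end{theoremB}
The next result combines Brenier's theorem \cite{Br} with McCann's
displacement convexity \cite{Mc}, in the form for generalized geodesics
given in \cite[Prop.~9.3.9]{AGS}.
\begin{theoremC}
Let $W$ be a bounded random vector in $\R^n$ with bounded density, and let
$\nu_0,\nu_1$ be probability measures on $K$ of finite entropy. There are
maps $T_0,T_1$ such that $T_i(W)\sim\nu_i$, such that $X=T_i(W)$ maximizes
$\E\langle W,X\rangle$ over all couplings with $X\sim\nu_i$, and such that
$$h((1-s)T_0(W)+sT_1(W))\ge(1-s)h(\nu_0)+sh(\nu_1)\qquad(0\le s\le1).$$
\end{theoremC}

We also need to average infinitely many maps, and for this Knothe's
construction \cite{Kn} is more convenient. Call a bounded Borel map
$T=(T_1,\dots,T_n):(0,1)^n\to\R^n$ \textit{triangular} if $T_i(u)$ depends
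only on $u_1,\dots,u_i$ and is non-decreasing in $u_i$. Set
$$L(T)=\sum_{i=1}^n\int_{(0,1)^n}\log\partial_iT_i(u)\,du
\in[-\infty,\infty),$$
where $\partial_iT_i$ is the derivative which exists almost everywhere.
Let $\xi$ be uniformly distributed on $(0,1)^n$. The \textit{Knothe map} of
a bounded random vector $X$ is defined recursively: $T_i(u)$ is the
$u_i$-quantile of the conditional law of $X_i$ given that $X_j=T_j(u)$ for
$j<i$. It is triangular, and $T(\xi)$ has the law of $X$. If this law
depends measurably on a parameter, then $T$ may be taken jointly
measurable.

\begin{lem}\label{lem: triangular}
\begin{itemize}
\item[(a)] If $T$ is triangular, then $h(T(\xi))\ge L(T)$. Equality holds
for Knothe maps.
\item[(b)] If $(T^z)$ is a measurable, uniformly bounded family of
triangular maps and $\pi$ is a probability measure, then
$$L\left(\int T^z\,d\pi(z)\right)\ge\int L(T^z)\,d\pi(z).$$
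\end{itemize}
\end{lem}
\begin{proof}
First we show that equality always holds in (a) when $n=1$. Suppose that
$T(\xi)$ has a density $p$ and distribution function $F$. Then
$F(T(u))=u$. Hence $p(T(u))T'(u)=1$ almost everywhere, and
$h(T(\xi))=L(T)$. If there is no density, then $T$ maps a set of positive
measure into a null set. On that set $T'=0$ almost everywhere, so both
sides equal $-\infty$.

For general $n$, put $X=T(\xi)$. By \eqref{eq: chain},
\eqref{eq: conditioning} and the case $n=1$,
$$h(X)=\sum_ih(X_i\mid X_1,\dots,X_{i-1})
\ge\sum_ih(X_i\mid\xi_1,\dots,\xi_{i-1})=L(T).$$
For a Knothe map the two conditional laws of $X_i$ coincide, which gives
equality.

For (b), let $T=\int T^z\,d\pi$. Fatou's lemma, applied to the
non-negative difference quotients, gives
$\partial_iT_i\ge\int\partial_iT^z_i\,d\pi$ almost everywhere. Now take
logarithms and use Jensen's inequality.
\end{proof}

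\section{Midpoint representations}\label{sec: midpoints}
The following theorem is the heart of the paper.
\begin{thm}\label{thm: midpoint}
Let $\nu\preceq\rho$ be probability measures on $K$ with $D(\nu)$ and
$D(\rho)$ finite. There exist identically distributed random vectors
$Y,Y'$ in $K$ and a probability measure $\sigma$ on $K$ such that
$$\frac{Y+Y'}2\sim\nu,\qquad\nu\preceq Y\preceq\rho,\qquad
\nu\preceq\sigma\preceq\rho,$$
and
\begin{equation}\label{eq: midpoint}
2D(Y)+D(\sigma)\le D(\nu)+2D(\rho).
\end{equation}
In particular, if $\rho=\mu$, then $D(Y)\le\frac12D(\nu)$.
\end{thm}
Given a pair $(Y,Y')$ of random vectors in $K$, write $Z=(Y+Y')/2$ for its
midpoint, and define its \textit{spread} by
$$\Lambda(Y,Y')=h(Y-Y'\mid Z).$$
The midpoint of $(\tilde Y,\tilde Y')$ is denoted $\tilde Z$. The linear
map $(y,y')\mapsto((y+y')/2,y-y')$ preserves volume, so
\begin{equation}\label{eq: spread}
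h(Y,Y')=h(Z)+\Lambda(Y,Y').
\end{equation}
All these entropies are bounded above. Hence, if $h(Y,Y')$ is finite, so
are $h(Y)$, $h(Y')$, $h(Z)$ and $\Lambda(Y,Y')$.

We shall choose a pair of nearly maximal spread and compare it with a pair
obtained in two steps. The first step enlarges $Y$ and $Y'$ in the convex
order, which disturbs the midpoint. The second restores the midpoint
without losing spread.

\begin{lem}\label{lem: expand}
Suppose that $Y,Y'\preceq\rho$ and that $h(Y,Y')$ and $D(\rho)$ are finite.
There exist $\tilde Y,\tilde Y'\sim\rho$ such that
$h(\tilde Y,\tilde Y')$ is finite, $Z\preceq\tilde Z$, and
\begin{equation}\label{eq: expand}
\Lambda(\tilde Y,\tilde Y')-\Lambda(Y,Y')
\ge D(Y)+D(Y')+D(\tilde Z)-D(Z)-2D(\rho).
\end{equation}
\end{lem}
\begin{proof}
By Theorem~B there is $\tilde Y\sim\rho$ such that $(Y,\tilde Y)$ is a
martingale pair. Take $\tilde Y$ conditionally independent of $Y'$ given
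$Y$. Then \eqref{eq: conditioning} gives
$h(Y'\mid\tilde Y)\ge h(Y'\mid\tilde Y,Y)=h(Y'\mid Y)$, that is,
\begin{equation}\label{eq: processing}
h(\tilde Y,Y')-h(\tilde Y)\ge h(Y,Y')-h(Y).
\end{equation}
Also $\E(\tilde Y\mid Y,Y')=Y$. So $Z\preceq(\tilde Y+Y')/2$, and
admissibility together with Jensen's inequality gives
\begin{equation}\label{eq: admissible}
\E V(\tilde Y)-\E V\left(\frac{\tilde Y+Y'}2\right)\ge\E V(Y)-\E V(Z).
\end{equation}
Put $J(Y,Y')=h(Y,Y')-\E V(Z)$. Adding \eqref{eq: processing} and
\eqref{eq: admissible}, we get
$$J(\tilde Y,Y')+D(\rho)\ge J(Y,Y')+D(Y).$$
Now treat the second member of the pair $(\tilde Y,Y')$ in the same way.
This yields $\tilde Y'\sim\rho$ with $Z\preceq\tilde Z$ and
$$J(\tilde Y,\tilde Y')+2D(\rho)\ge J(Y,Y')+D(Y)+D(Y').$$
By \eqref{eq: spread}, $J(Y,Y')=\Lambda(Y,Y')-D(Z)$, and likewise for
$(\tilde Y,\tilde Y')$. This proves \eqref{eq: expand}.
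\end{proof}

\begin{lem}\label{lem: contract}
Let $(\tilde Y,\tilde Y')$ be a pair in $K$ and let $\nu\preceq\tilde Z$.
There is a pair $(Y,Y')$ in $K$, whose midpoint has law $\nu$, such that
$Y\preceq\tilde Y$, $Y'\preceq\tilde Y'$ and
$\Lambda(Y,Y')\ge\Lambda(\tilde Y,\tilde Y')$.
\end{lem}
\begin{proof}
Let $T^z$ be the Knothe map of the conditional law of
$\tilde Y-\tilde Y'$ given $\tilde Z=z$. Take a martingale pair
$(Z,\tilde Z)$ with $Z\sim\nu$, and take $\xi$ independent of this pair.
Only the joint law of $\tilde Y$ and $\tilde Y'$ matters, so we may assume
that
$$\tilde Y=\tilde Z+\tfrac12T^{\tilde Z}(\xi),\qquad
\tilde Y'=\tilde Z-\tfrac12T^{\tilde Z}(\xi).$$
Define the triangular maps $S^z(u)=\E(T^{\tilde Z}(u)\mid Z=z)$, and put
$$Y=Z+\tfrac12S^Z(\xi),\qquad Y'=Z-\tfrac12S^Z(\xi).$$
Then $Y=\E(\tilde Y\mid Z,\xi)$ and $Y'=\E(\tilde Y'\mid Z,\xi)$. Hence
both vectors lie in $K$ and satisfy the required order relations. Their
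midpoint is $Z$. By Lemma~\ref{lem: triangular},
$$\Lambda(Y,Y')=h(S^Z(\xi)\mid Z)\ge\E L(S^Z)\ge\E L(T^{\tilde Z})
=\Lambda(\tilde Y,\tilde Y').$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: midpoint}]
We first perturb $\nu$ to ensure that there are pairs of finite spread.
Let $X\sim\nu$ and $R,R'\sim\rho$ be independent. For $0<t<1$, let $\nu_t$
be the law of the midpoint of
\begin{equation}\label{eq: perturbed}
((1-t)X+tR,\ (1-t)X+tR').
\end{equation}
Conditioning on $(R,R')$ gives $h(\nu_t)\ge h(\nu)+n\log(1-t)$. Since
$\nu_t\to\nu$ weakly and $V$ is continuous,
\begin{equation}\label{eq: limsup}
\limsup_{t\to0}D(\nu_t)\le D(\nu).
\end{equation}

Let $\mathcal P_t$ be the collection of pairs $(Y,Y')$ in $K$ with
$Y,Y'\preceq\rho$ and $Z\sim\nu_t$. It contains the pair
\eqref{eq: perturbed}, whose entropy is at least $h(tR,tR')>-\infty$. So
the supremum of $\Lambda$ over $\mathcal P_t$ is finite. Choose
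$(Y_t,Y_t')\in\mathcal P_t$ whose spread is within $t$ of the supremum. By
\eqref{eq: spread} this pair has finite entropy.

Lemma~\ref{lem: expand} produces a pair $(\tilde Y,\tilde Y')$ whose
midpoint has a law $\sigma_t$ with $\nu_t\preceq\sigma_t\preceq\rho$. By
Lemma~\ref{lem: contract}, some member of $\mathcal P_t$ has spread at
least $\Lambda(\tilde Y,\tilde Y')$. Thus the left-hand side of
\eqref{eq: expand} is at most $t$, and
$$D(Y_t)+D(Y_t')+D(\sigma_t)\le D(\nu_t)+2D(\rho)+t.$$

Let $t\to0$ along a sequence for which $(Y_t,Y_t')\to(Y,Y')$ in law and
$\sigma_t\to\sigma$ weakly. Then $Z\sim\nu$, $Y,Y'\preceq\rho$ and
$\nu\preceq\sigma\preceq\rho$. Lower semicontinuity and \eqref{eq: limsup}
give
$$D(Y)+D(Y')+D(\sigma)\le D(\nu)+2D(\rho).$$
Finally, interchange $Y$ and $Y'$ with probability $1/2$. This makes them
identically distributed and, by convexity, does not increase
$D(Y)+D(Y')$. The relation $\nu\preceq Y$ then follows from $Z=(Y+Y')/2$.
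\end{proof}

\section{Approximately convex functions}\label{sec: functions}
We can now prove the main result.
\begin{thm}\label{thm: main}
Let $\mu$ be an admissible measure on an open convex set
$U\subseteq\R^n$, and let $f:U\to\R$ be measurable and $\eps$-convex.
There is a convex function $g:U\to\R$ such that
\begin{equation}\label{eq: main}
\mu\{|f-g|>t\eps\}\le2e^{-t/64}\qquad(t>0).
\end{equation}
In particular, $\|f-g\|_{L_p(\mu)}\le128p\eps$ for all $1\le p<\infty$.
\end{thm}
Multiplying $f$ by a constant, we may assume that $\eps=1/32$. The proof
rests on four lemmas. In all of them $\mu$ is replaced, as before, by its
normalized restriction to a convex body $K\subseteq U$. By Theorem~A, $f$
is bounded on $K$.

\begin{lem}\label{lem: best}
There is a convex $g\in L_1(\mu)$ on $\inte K$, bounded below, such that
$d\nu=e^{f-g}d\mu$ is a probability measure satisfying
$$\nu\preceq\mu\qquad\text{and}\qquad\int g\,d\nu=\int g\,d\mu.$$
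\end{lem}
\begin{proof}
We minimize
$$\Phi(g)=\int(e^{f-g}+g-f)\,d\mu$$
over the integrable convex functions on $\inte K$. Since $e^u-u\ge|u|$, a
minimizing sequence is bounded in $L_1(\mu)$. An $L_1$-bounded family of
convex functions is uniformly bounded and equi-Lipschitz on compact
subsets of $\inte K$. So a subsequence converges locally uniformly, and
its limit $g$ is a minimizer by Fatou's lemma. Having an affine minorant,
$g$ is bounded below.

If $u$ is continuous and convex on $K$, the right derivative of
$\Phi(g+tu)$ at $t=0$ is $\int u\,d\mu-\int u\,d\nu$, and this must be
non-negative. Taking $u=\pm1$ shows that $\nu$ is a probability measure,
and then $\nu\preceq\mu$. The derivative of $\Phi((1+t)g)$ at $t=0$ is
$\int g\,d\mu-\int g\,d\nu$, and this must vanish. Here differentiation
under the integral is justified because $|g|e^{-(1+t)g}$ is uniformly
bounded for $|t|\le1/2$.
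\end{proof}

Fix $g$ and $\nu$ as in the lemma, and put $\varphi=f-g$. Note that
$\varphi$ is bounded above, so $D(\nu)$ is finite. The gradient $\nabla g$
exists almost everywhere. Call a set \textit{saturated} if it has the form
$$S=\{x\in\inte K:\text{$\nabla g(x)$ exists and belongs to $E$}\}$$
for a Borel set $E\subseteq\R^n$.

\begin{lem}\label{lem: saturated}
For every saturated set $S$,
$$\int_Se^\varphi\,d\mu=\mu(S)\qquad\text{and}\qquad
\int_S\varphi e^\varphi\,d\mu\le2\eps\mu(S).$$
\end{lem}
\begin{proof}
We begin with an observation. Let $(X,Y)$ be a martingale pair in $K$ with
absolutely continuous marginals and with $g(Y)$ integrable. Then
$$B=g(Y)-g(X)-\langle\nabla g(X),Y-X\rangle\ge0,$$
and $\E(B\mid X)=\E(g(Y)\mid X)-g(X)$. So $\E g(X)\le\E g(Y)$. If equality
holds, then $B=0$, so $\nabla g(X)$ is a subgradient of $g$ at $Y$. In
that case
\begin{equation}\label{eq: face}
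\E(g(Y)\mid X)=g(X)\quad\text{and}\quad\nabla g(X)=\nabla g(Y)
\quad\text{almost surely.}
\end{equation}

We may assume that $\mu(S)>0$. By Lemma~\ref{lem: best} and Theorem~B,
there is a martingale pair with $X\sim\nu$ and $Y\sim\mu$, and it
satisfies \eqref{eq: face}. The events $\{X\in S\}$ and $\{Y\in S\}$
therefore agree almost surely. Hence $\nu(S)=\mu(S)$, which is the first
assertion. Conditioning on this event, we find that
$$\nu_S\preceq\mu_S,\qquad\int g\,d\nu_S=\int g\,d\mu_S,\qquad
d\nu_S=e^\varphi\,d\mu_S.$$
By the observation, every absolutely continuous $\sigma$ with
$\nu_S\preceq\sigma\preceq\mu_S$ satisfies
$\int g\,d\sigma=\int g\,d\nu_S$ and is concentrated on $S$.

Now apply Theorem~\ref{thm: midpoint} to $\nu_S\preceq\mu_S$, obtaining
new vectors $Y,Y'$ and a measure $\sigma$. All the measures in
\eqref{eq: midpoint} are concentrated on $S$. When
\eqref{eq: restriction} is substituted, the term $-3\log\mu(S)$ appears on
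both sides and cancels. Thus
\begin{equation}\label{eq: half}
D(Y\,\|\,\mu_S)\le\frac d2,\qquad\text{where}\quad
d=D(\nu_S\,\|\,\mu_S)=\int\varphi\,d\nu_S.
\end{equation}
Since $(Y+Y')/2\sim\nu_S$ and $f$ is $\eps$-convex, we have
$\int f\,d\nu_S\le\E f(Y)+\eps$. We also have $\int g\,d\nu_S=\E g(Y)$.
Subtracting, and using \eqref{eq: gibbs} and \eqref{eq: half}, we obtain
$$d-\eps\le\E\varphi(Y)\le D(Y\,\|\,\mu_S)+\log\int e^\varphi\,d\mu_S
\le\frac d2.$$
So $d\le2\eps$, which is the second assertion.
\end{proof}

It remains to control the set where $\varphi$ is very negative. For this
we use a Brunn-Minkowski inequality within the faces of $g$.

\begin{lem}\label{lem: BM}
Let $X_0,X_1$ be random vectors in $K$ with $D(X_0)$ and $D(X_1)$ finite.
Suppose that $\nabla g(X_0)$ and $\nabla g(X_1)$ are bounded and have the
same law, and let $0<s<1$. Then $X_0$ and $X_1$ can be coupled so that
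$X_s=(1-s)X_0+sX_1$ satisfies
\begin{itemize}
\item[(i)] $D(X_s)\le(1-s)D(X_0)+sD(X_1)$;
\item[(ii)] $\nabla g(X_s)=\nabla g(X_0)$ almost surely;
\item[(iii)] $\varphi(X_s)\le(1-s)\varphi(X_0)+s\varphi(X_1)+\eps$ almost
surely.
\end{itemize}
\end{lem}
\begin{proof}
The function
$g^*(\theta)=\sup_{x\in\inte K}(\langle\theta,x\rangle-g(x))$ is finite
and continuous on $\R^n$. Let $\Theta$ have the common law of the
$\nabla g(X_i)$. Let $W=\Theta+\eta B$, where $\eta>0$ and $B$ is an
independent uniform point of the Euclidean unit ball. Let $T_0,T_1$ be the
maps given by Theorem~C for $W$ and the laws of $X_0,X_1$. Since
$(\nabla g(X_i)+\eta B,X_i)$ is a competing coupling,
\begin{equation}\label{eq: fenchel}
\E\langle W,T_i(W)\rangle\ge\E\langle\nabla g(X_i),X_i\rangle
=\E g(X_i)+\E g^*(\Theta).
\end{equation}

As $\eta\to0$ along a suitable sequence, $(W,T_0(W),T_1(W))$ converges in
law. The limit is a coupling of $\Theta$, $X_0$ and $X_1$, and it is the
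coupling we take. Statement (i) follows from Theorem~C, the convexity of
$V$, and the lower semicontinuity of $D$. In particular, $X_s$ has a
density.

By \eqref{eq: fenchel}, the non-negative random variable
$g(X_i)+g^*(\Theta)-\langle\Theta,X_i\rangle$ has expectation at most
zero, so it vanishes. Thus $\Theta$ is a subgradient of $g$ at both $X_0$
and $X_1$. It follows that $g$ is affine on the segment joining them and
that $\Theta$ is a subgradient at $X_s$. This gives (ii), and (iii)
follows from the $\eps$-convexity of $f$.
\end{proof}

\begin{lem}\label{lem: lower}
If $t>1+\eps$, then $\mu\{\varphi\le-t\}\le e^{-t/2}$.
\end{lem}
\begin{proof}
Put
$$A_0=\{\varphi\le1\},\qquad A_1=\{\varphi\le-t\},\qquad
A_2=\{\varphi\le-1\},$$
and let $m_i(\theta)=\mu(A_i\mid\nabla g=\theta)$. The function
$\chi(u)=ue^u-e^u+1$ is non-negative. It is at least $1$ for $u\ge1$, and
at least $1-2/e>1/4$ for $u\le-1$. By Lemma~\ref{lem: saturated}, the
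conditional expectation of $\chi(\varphi)$ given $\nabla g$ is at most
$2\eps=1/16$. Hence, almost everywhere,
\begin{equation}\label{eq: m}
m_0(\nabla g)\ge\frac{15}{16}\qquad\text{and}\qquad
m_2(\nabla g)\le\frac14.
\end{equation}

Suppose that $\mu(A_1)>e^{-t/2}$. Then $m_1>e^{-t/2}$ on a bounded Borel
set $E$ whose saturated set $S$ has positive measure. For $i=0,1$, let
$X_i$ have density $\mathbf 1_{A_i}/m_i(\nabla g)$ with respect to
$\mu_S$. Both $\nabla g(X_0)$ and $\nabla g(X_1)$ have the law of
$\nabla g$ under $\mu_S$, and
$$D(X_0\,\|\,\mu_S)\le\log\frac{16}{15},\qquad
D(X_1\,\|\,\mu_S)\le\frac t2.$$
Apply Lemma~\ref{lem: BM} with $s=(2+\eps)/(1+t)$. By (iii),
$$\varphi(X_s)\le1-s-st+\eps=-1.$$
Together with (ii), this shows that $X_s\in S\cap A_2$ almost surely. But
$\mu_S(A_2)\le1/4$ by \eqref{eq: m}. So (i) and \eqref{eq: restriction}
give
$$\log4\le D(X_s\,\|\,\mu_S)\le\log\frac{16}{15}+\frac{st}2
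<\frac1{15}+1+\frac1{64},$$
which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
We continue to work on $K$. Since $\int e^\varphi\,d\mu=1$, we have
$\mu\{\varphi>t\}\le e^{-t}$. With Lemma~\ref{lem: lower} this gives
$\mu\{|\varphi|>t\}\le2e^{-t/2}$ for $t>1+\eps$. For smaller $t$ the bound
exceeds $1$. As $\eps=1/32$, this is \eqref{eq: main} on $K$.

Now return to the original measure $\mu$ on $U$. Let $K_j\subseteq U$ be
an increasing sequence of convex bodies whose interiors cover $U$, and let
$g_j$ be the corresponding convex functions. Then
$$\mu\{x\in\inte K_j:|f(x)-g_j(x)|>t\eps\}\le2e^{-t/64}\qquad(t>0).$$
So on each compact subset of $U$ the $g_j$ are eventually bounded in
$L_1$, and a subsequence converges locally uniformly to a convex function
$g$ on $U$. Fatou's lemma gives \eqref{eq: main}. Finally, integrating
\eqref{eq: main} yields
$$\int|f-g|^p\,d\mu\le2\,\Gamma(p+1)(64\eps)^p\le(128p\eps)^p.$$
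\end{proof}

\begin{rem}\label{rem: entropy}
Let $\mu$ be the uniform measure on the standard $n$-simplex, and let
$E_n(x)=\sum_ix_i\log_2(1/x_i)$. This function is concave and $1$-convex
\cite[Section~2]{DHR1}. It vanishes at the vertices, so its convex
minorants are non-positive. On the other hand, by Jensen's inequality,
$$\int E_n\,d\mu\ge-\log_2\int\sum_ix_i^2\,d\mu=\log_2(n+2)-1.$$
So one cannot require $g\le f$ in Theorem~\ref{thm: main}.

The same example shows that the $L_p$ constant must grow with $p$. Let
$X\sim\mu$, let $v$ be an independent uniformly chosen vertex, and let $c$
be the centroid. Put $Y=(X+v)/2$ and $Z=(X+c)/2$. Then
$\E g(Z)\le\E g(Y)$ for convex $g$, whereas
$$\E E_n(Z)-\E E_n(Y)\ge\tfrac12\log_2(n+1)-1.$$
Both vectors have density at most $2^n$ with respect to $\mu$. Hence
$$\|E_n-g\|_{L_n(\mu)}\ge\tfrac18\log_2(n+1)-\tfrac14.$$
\end{rem}

\begin{rem}
We leave two questions open. The best dimension-free constant in $L_p$ has
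order between $\log p$ and $p$, and we have not determined it. Nor do we
know whether Theorem~\ref{thm: main} holds for every log-concave measure.
The second condition in Definition~\ref{def: admissible} was used only in
\eqref{eq: admissible}.
\end{rem}

\section{Approximately convex sets}\label{sec: sets}
Following \cite{DHR1}, call a subset $A$ of a normed space
\textit{approximately convex} if every segment with endpoints in $A$ stays
within distance $1$ of $A$. The bound in the next theorem depends neither
on the dimension, nor on the norm, nor on the diameter of $A$.

\begin{thm}\label{thm: sets}
Let $A$ be a nonempty closed approximately convex subset of $\R^n$ with an
arbitrary norm, and let $\mu$ be admissible. For every $t>0$ there is a
convex set $C$ such that
$$\mu(A\setminus C)+\mu\{x\in C:d(x,A)>2t\}\le2e^{-t/64}.$$
\end{thm}
\begin{proof}
The function $f(x)=d(x,A)$ is $1$-convex, by the triangle inequality (see
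\cite[Section~3]{DHR1}). Let $g$ be given by Theorem~\ref{thm: main}, and
put $C=\{x\in U:g(x)\le t\}$. The sets $(A\cap U)\setminus C$ and
$\{x\in C:f(x)>2t\}$ are disjoint, and $|f-g|>t$ on both.
\end{proof}

Now let $A\subseteq\R^n$ be any compact set. For $x\in\Co(A)$, define
$$e_A(x)=\inf\sum_ip_i\log_2(1/p_i),$$
where the infimum is over all representations $x=\sum_ip_ia_i$ of $x$ as a
finite convex combination of points of $A$. Carath\'eodory's theorem gives
$e_A\le\log_2(n+1)$, and this is attained at the centroid when $A$ is the
vertex set of a simplex. Up to sets of small measure, however,
combinations of \textit{bounded} entropy already fill out a convex set
containing $A$.

\begin{thm}\label{thm: caratheodory}
Let $A\subseteq\R^n$ be compact and let $\mu$ be admissible. For every
$t>0$ there is a convex set $C\subseteq\Co(A)$ such that
$$\mu(A\setminus C)+\mu\{x\in C:e_A(x)>2t\}\le2e^{-t/64}.$$
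\end{thm}
\begin{proof}
If two lists of weights are concatenated in proportions $1-s$ and $s$, the
resulting entropy exceeds the corresponding average of their entropies by
$E_1(1-s,s)\le1$. So $e_A$ is $1$-convex. It is a Borel function, because
for each $N$ the infimum over representations with $N$ terms is lower
semicontinuous. It vanishes on $A$.

If $\mu(\Co(A))=0$, take $C$ empty. Otherwise apply Theorem~\ref{thm: main}
to $e_A$ and the normalized restriction of $\mu$ to $U\cap\inte\Co(A)$, and
take $C=\{g\le t\}$ as before. The boundary of $\Co(A)$ has measure zero.
\end{proof}

\begin{rem}
Talagrand asked whether a large convex set can be built, in a bounded
number of operations, from a set of large Gaussian measure. The answer is
positive for Minkowski sums \cite{HST}, which involve a dilation. It is
negative for convex combinations of boundedly many points \cite{Jo}.
Theorem~\ref{thm: caratheodory} is a positive result without dilation. It
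allows a small exceptional set, and it bounds the entropy of the weights
rather than their number.
\end{rem}

\section{Approximately log-concave densities}\label{sec: logconcave}
Densities which are log-concave up to a bounded factor were studied by
Applegate and Kannan \cite{AK} in connection with sampling. If $F$ is
$\eps$-convex, Theorem~A compares $e^{-F}$ with a log-concave function only
up to a factor $n^{O(\eps)}$. The following result has no admissibility
hypothesis.

\begin{thm}\label{thm: logconcave}
Let $0<\eps\le10^{-4}$. Suppose that $dP=e^{-F}dx$ is a probability
measure on an open convex set $U\subseteq\R^n$, where $F$ is measurable
and $\eps$-convex. There is a convex function $G$ on $U$ such that
$$\int\exp\left(\frac{|F-G|}{2000\eps}\right)dP\le2.$$
The log-concave probability measure $Q$ proportional to $e^{-G}dx$
satisfies $D(P\,\|\,Q)\le(2000\eps)^2$.
\end{thm}
We use the Orlicz norm
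$\|u\|_P=\inf\{a>0:\int e^{|u|/a}\,dP\le2\}$. The Cauchy-Schwarz and
Jensen inequalities show that, for probability measures $P'\ll P$,
\begin{equation}\label{eq: change}
\int\left(\frac{dP'}{dP}\right)^2dP\le8\quad\text{implies}\quad
\|u\|_{P'}\le4\|u\|_P.
\end{equation}

\begin{lem}\label{lem: improve}
Let $F$ be measurable and $\eps$-convex on $U$, with $\eps\le10^{-4}$, and
let $P$ be a probability measure proportional to $e^{-F}dx$. If $G$ is
convex on $U$ and $\|F-G\|_P\le1$, then there is a convex $G'$ on $U$ with
$$\|F-G'\|_P\le\tfrac12\|F-G\|_P+768\eps.$$
\end{lem}
\begin{proof}
Let $Q$ be the probability measure proportional to $e^{-G}dx$. Then
\begin{equation}\label{eq: PQ}
\int\left(\frac{dP}{dQ}\right)^2dQ
=\int e^{F-G}\,dP\int e^{G-F}\,dP\le4.
\end{equation}
The probability measure proportional to $e^{-r}\,dx\,dr$ on the open
convex set $\{(x,r):x\in U,\ r>G(x)\}$ is admissible. In the coordinates
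$x$ and $s=r-G(x)$ it is the product of $Q$ and $e^{-s}ds$. Apply
Theorem~\ref{thm: main} to the function $(x,r)\mapsto F(x)$, obtaining a
convex function $g(x,r)$. Put $b=128\eps$ and
$$w(x,s)=F(x)-g(x,G(x)+s),\qquad
I(x)=\int_0^\infty e^{|w(x,s)|/b}e^{-s}\,ds.$$
By \eqref{eq: main}, $\int I\,dQ\le3$.

Define $G'$ by
$$e^{-G'(x)}=\frac12\int_{G(x)}^\infty e^{-(g(x,r)+r)/2}\,dr.$$
Then $F-G'=\frac12(F-G)+R$, where
$$R(x)=\log\int_0^\infty e^{w(x,s)/2}\,d\pi(s),\qquad
d\pi=\tfrac12e^{-s/2}\,ds.$$
Let $\theta=3b/2=192\eps<1$. By Jensen's inequality and then H\"older's
inequality,
$$e^{|R|/\theta}\le\left(\int e^{|w|/2}\,d\pi\right)^{1/\theta}
\le\int e^{|w|/(3b)}\,d\pi
\le\frac12I^{1/3}\left(\int_0^\infty e^{-s/4}\,ds\right)^{2/3}.$$
The right-hand side equals $(2I)^{1/3}$, whose integral with respect to
$Q$ is at most $6^{1/3}<2$. Thus $\|R\|_Q\le\theta$, and
$\|R\|_P\le768\eps$ by \eqref{eq: change} and \eqref{eq: PQ}.

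By Pr\'ekopa's theorem \cite{Pr}, a marginal of a log-concave function is
log-concave. So $e^{-G'}$ is log-concave. It is positive and finite almost
everywhere on the open set $U$, hence finite everywhere. Thus $G'$ is a
real-valued convex function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: logconcave}]
By Theorem~A there is a convex $F_0$ such that $F-F_0$ is bounded. Put
$F_j=F_0+(j/N)(F-F_0)$ for $0\le j\le N$, with $N$ so large that
$|F_{j+1}-F_j|\le1/10$. Each $F_j$ is $\eps$-convex. Let $P_j$ be the
probability measure proportional to $e^{-F_j}dx$.

We show by induction that there is a convex $G_j$ with
$\|F_j-G_j\|_{P_j}\le2000\eps$. Take $G_0=F_0$. Given $G_j$,
\eqref{eq: change} yields
$$\|F_{j+1}-G_j\|_{P_{j+1}}\le\frac1{10\log2}+8000\eps<1.$$
The map $a\mapsto a/2+768\eps$ sends $[0,1]$ into itself, and its iterates
converge to $1536\eps$. So finitely many applications of
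Lemma~\ref{lem: improve} produce $G_{j+1}$.

Take $G=G_N$. With $u=F-G$ and $a=2000\eps\le1$, we have
$$D(P\,\|\,Q)=\log\int e^u\,dP-\int u\,dP\le\int(e^u-1-u)\,dP.$$
Comparison of power series gives $e^u-1-u\le a^2(e^{|u|/a}-1)$, so the
last integral is at most $a^2$.
\end{proof}

\section{Infinite-dimensional spaces}\label{sec: infinite}
Every infinite-dimensional normed space carries a Lipschitz $1$-convex
function at infinite uniform distance from the convex functions
\cite[Section~3]{DHR1}. Stability is restored when the distance is
measured with respect to a Gaussian measure.

\begin{thm}\label{thm: gaussian}
Let $\gamma$ be a centered Gaussian measure on a separable Banach space
$\mathcal X$, and let $1\le p<\infty$. If $f:\mathcal X\to\R$ is a Borel
$\eps$-convex function in $L_p(\gamma)$, then there is a continuous convex
function $g:\mathcal X\to\R$ with
$$\|f-g\|_{L_p(\gamma)}\le129p\eps.$$
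\end{thm}
\begin{proof}
We recall some standard facts (see \cite{Bo}). Choose a finite or infinite
sequence $x_i^*\in\mathcal X^*$ which is an orthonormal basis for the
closure of $\mathcal X^*$ in $L_2(\gamma)$. Put
$$e_i=\int x_i^*(x)\,x\,d\gamma(x),\qquad
\Pi_nx=\sum_{i\le n}x_i^*(x)e_i.$$
The $x_i^*$ are independent standard Gaussian variables which generate the
Borel sets modulo null sets. Moreover, $\Pi_nx$ is independent of
$x-\Pi_nx$.

It follows that
$$J_nu(x,y)=u(\Pi_nx+y-\Pi_ny)$$
defines an isometry from $L_p(\gamma)$ into $L_p(\gamma\otimes\gamma)$. If
$u$ is a function of $x_1^*,\dots,x_n^*$, then $J_nu(x,y)=u(x)$. Such
functions, as $n$ varies, are dense in $L_p(\gamma)$, so
$J_nf(x,y)\to f(x)$ in $L_p(\gamma\otimes\gamma)$. By Fubini's theorem
there exist $n$ and $z\in\mathcal X$ such that
$$\int|f(\Pi_nx+z)-f(x)|^p\,d\gamma(x)\le\eps^p.$$
The function $(t_i)\mapsto f(\sum_{i\le n}t_ie_i+z)$ is $\eps$-convex on
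$\R^n$. Let $g_0$ be the convex function given by Theorem~\ref{thm: main}
for this function and the standard Gaussian measure. Then
$g(x)=g_0(x_1^*(x),\dots,x_n^*(x))$ is continuous and convex, and
$\|f-g\|_{L_p(\gamma)}\le\eps+128p\eps$.
\end{proof}

\end{document}
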